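\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\from}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\subset}{\subseteq}
\newcommand{\define}[1]{\textbf{#1}}

\title{Vertex rankings and hyperfinite Borel combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conley, Jackson, Marks, Seward, and
Tucker-Drob on Borel colorings, edge colorings, and perfect matchings of
regular acyclic hyperfinite Borel graphs. The idea is to play Marks's game
with vertex rankings of a Cayley graph. Rankings form a closed subshift which
is free and hyperfinite for elementary reasons, so the game has no exceptional
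outcomes and no Baire category argument is needed. Beyond basic facts about
Borel sets, we use only the determinacy of finitely many Borel games.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple construction of hyperfinite
graphs that are as hard as possible to color and to match in a Borel way. A
\define{Borel graph} is a symmetric irreflexive Borel relation on a standard
Borel space. It is \define{hyperfinite} if some increasing sequence of Borel
subgraphs, each having only finite components, exhausts its edges. We write
$\chi_B(G)$ and $\chi'_B(G)$ for the least number of colors in a proper Borel
coloring of the vertices and of the edges of $G$, respectively, and we call
$G$ \define{Borel bipartite} if $\chi_B(G) \leq 2$.

Kechris, Solecki, and Todorcevic \cite{KST} showed that $\chi_B(G) \leq d+1$,
and hence $\chi'_B(G) \leq 2d-1$, when $G$ has degree at most $d$. Marks
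\cite{M1} used Borel determinacy to show that acyclic graphs attain both
bounds. Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST} then
proved that the examples can be made hyperfinite, which settled a question of
Conley and Miller. We reprove their theorem using the following space.

\begin{defn}\label{ranking_defn}
Let $\Gamma = \Gamma_1 * \cdots * \Gamma_m$ be a free product of $m \geq 1$
finite groups, and let $S = \bigcup_i \Gamma_i \setminus \{1\}$. View $\Gamma$
as a graph by joining $\alpha$ to $\alpha s$ for $s \in S$. A partial function
$p$ from $\Gamma$ to $\N$ is a \define{ranking} if on each nonempty finite
connected subset of $\dom(p)$, the maximum of $p$ is attained at exactly one
point. Let $R(\Gamma) \subset \N^\Gamma$ be the set of total rankings. The
group $\Gamma$ acts on rankings by the shift
\[(\gamma \cdot p)(\alpha) = p(\gamma^{-1}\alpha).\]
Let $L_\Gamma$ be the graph on $R(\Gamma)$ joining $x$ to $s \cdot x$ for
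$s \in S$.
\end{defn}

The set $R(\Gamma)$ is closed, and it is nonempty because it contains every
injection. Each of its points carries its own witness to hyperfiniteness:

\begin{prop}\label{free_prop}
The action of $\Gamma$ on $R(\Gamma)$ is free. For each $n$, the restriction
of $L_\Gamma$ to $X_n = \{x \in R(\Gamma) : x(1) \leq n\}$ has finite
components. In particular, $L_\Gamma$ is hyperfinite.
\end{prop}

At the same time, rankings are flexible enough for Marks's method:

\begin{lemma}\label{main_lemma}
For every Borel function $c \from R(\Gamma) \to \{1, \ldots, m\}$, there are
$i$ and $x \in R(\Gamma)$ such that $c(\gamma \cdot x) = i$ for all
$\gamma \in \Gamma_i$.
\end{lemma}

Taking the factors to be cyclic gives all three parts of the theorem.

\begin{thm}[{\cite[Theorem 1.4]{CJMST}}]\label{main_thm}
Fix $d \geq 1$. Among the $d$-regular acyclic hyperfinite Borel graphs $G$,
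there are:
\begin{enumerate}
\item one with $\chi_B(G) = k$, for each $k$ with $2 \leq k \leq d+1$;
\item a Borel bipartite one with $\chi'_B(G) = k$, for each $k$ with
$d \leq k \leq 2d-1$;
\item a Borel bipartite one having no Borel perfect matching, provided
$d > 1$.
\end{enumerate}
\end{thm}

We know of two earlier proofs. In \cite{CJMST}, the players build a
permutation of the group with a single orbit. The outcome can fail to be total
or to have trivial stabilizer. This is dealt with by tie-breaking rules and by
a separate lemma from \cite{M1} about the nonfree part of the action.
Strategies are then combined by a recursion along a hyperfiniteness witness.

A shorter proof of the case $\chi_B(G) = d+1$ was found by Brandt, Chang,
Greb\'ik, Grunau, Rozho\v{n}, and Vidny\'anszky \cite{BCGGRV}; see \cite{GV}
for a survey of their method and \cite{W} for a recent application. Their
players build a homomorphism from the tree into an edge-labeled variant of the
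graph $\mathbb{G}_0$ of \cite{KST}, which makes freeness and hyperfiniteness
automatic. The price is that there are games for each of continuum many labels
of the root, and one has to know that the set of labels for which a given
player wins has the Baire property. This is derived in \cite{BCGGRV} from the
theory of universally Baire sets, and by Kastner and Lyons \cite{KL} from a
further determinacy argument.

With rankings, freeness and hyperfiniteness are still automatic, but there is
only one game for each factor $\Gamma_i$. We need no target graph, no
regularity theorem for families of games, and no tie-breaking rules.

Several ingredients are borrowed. The division of a free product between two
players, and the two ways of playing strategies against one another, are due
to Marks \cite{M1,M2}. So is the way colorings and matchings are deduced in
Section~\ref{cor_section}. Letting the players choose which finite sets to
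label, and running copies of a game one after another, are ideas from
\cite{CJMST}. Rankings, also called ordered or centered colorings, are
standard in finite graph theory \cite{BDJ}. Our contribution is to use them as
the positions of the game. We note that the main lemma of \cite{CJMST} allows
infinite factors and produces equivariant embeddings. Lemma~\ref{main_lemma}
does neither, and Theorem~\ref{main_thm} requires neither.

\subsection{Notation and conventions}

We write $|\alpha|$ for the length of $\alpha \in \Gamma$ as a reduced word in
$S$, so $|1| = 0$. The factors $\Gamma_i$ may be trivial. We call the values
of a ranking its \define{labels}, and we say a ranking is \define{finite} if
its domain is finite.

We use Martin's Borel determinacy theorem \cite{Ma} in the following form (see
\cite[Theorem 20.5]{K}). Suppose two players alternately choose elements of a
countable set, subject to rules that depend on the earlier moves and always
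leave a legal move. If the set of infinite runs won by player II is Borel,
then one of the players has a winning strategy.

\section{The main lemma for $R(\Gamma)$}

Left multiplication preserves the graph on $\Gamma$, so shifts of rankings are
rankings. The following facts are also immediate from the definition.
\begin{enumerate}
\item[(R1)] The union of an increasing sequence of rankings is a ranking.
\item[(R2)] A finite ranking can be extended to any new point, by giving that
point a label larger than all those in use.
\item[(R3)] A union of rankings is a ranking if their domains are pairwise
disjoint and no edge joins two different domains.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{free_prop}.]
Suppose $\gamma \cdot x = x$, so $x(\gamma\alpha) = x(\alpha)$ for all
$\alpha$. Take a finite connected set $F$ containing $1$ and $\gamma$, and let
$\alpha$ maximize $x$ on $F$. Then $\alpha$ and $\gamma\alpha$ both maximize
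$x$ on the connected set $F \cup \gamma F$. Hence $\gamma\alpha = \alpha$, and
$\gamma = 1$.

Next fix $x \in R(\Gamma)$. We show by induction on $n$ that the set
$D_n = \{\alpha : x(\alpha) < n\}$ has finite components. The set $D_0$ is
empty. A component $C$ of $D_{n+1}$ has at most one point labeled $n$, since a
path in $C$ between two such points would violate the definition of a ranking.
So $C$ is either a component of $D_n$, or the union of one point and at most
$|S|$ components of $D_n$.

By freeness, $\alpha \mapsto \alpha^{-1} \cdot x$ is an isomorphism from
$\Gamma$ onto the $L_\Gamma$-component of $x$. It carries $D_{n+1}$ onto the
part of that component lying in $X_n$. So $L_\Gamma \restriction X_n$ has
finite components, and these graphs increase to $L_\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main_lemma}.]
Let $W_i$ be the set of reduced words whose first letter is in $\Gamma_i$, and
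let $V_i = \Gamma \setminus W_i$, so $1 \in V_i$. By uniqueness of reduced
words:
\begin{enumerate}
\item[(a)] $\Gamma$ is the disjoint union of $\{1\}, W_1, \ldots, W_m$, and no
edge joins $W_i$ to $W_j$ when $i \neq j$.
\item[(b)] $W_i$ is the disjoint union of the sets $\delta V_i$ for
$\delta \in \Gamma_i \setminus \{1\}$, and $|\delta\beta| = |\beta| + 1$ for
such $\delta$ and all $\beta \in V_i$.
\end{enumerate}

For each $i$ we define a game $\mathcal{G}_i$. Starting from the empty
function, and with player I going first, the players alternately play finite
rankings. Each move must extend the preceding one, possibly trivially. The
rules for $n = 1, 2, \ldots$ are:
\begin{itemize}
\item The $n$th move of player I may add labels only in $W_i$, and must be
defined at every $\alpha \in W_i$ with $|\alpha| < n$.
\item The $n$th move of player II may add labels only in $V_i$, and must be
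defined at every $\alpha \in V_i$ with $|\alpha| < n$.
\end{itemize}
By (R2) there is always a legal move. By (R1) the union of the moves is a
point $x \in R(\Gamma)$, which we call the outcome. Player II wins if and only
if $c(x) = i$. There are countably many finite rankings, and the outcome
depends continuously on the run, so $\mathcal{G}_i$ is determined.

In each of the two steps below, we run several games in rounds while
maintaining a single growing finite ranking $p$.

\medskip
\emph{Step 1: Player II has a winning strategy in some $\mathcal{G}_i$.}
Otherwise player I has a winning strategy $\sigma_i$ in every $\mathcal{G}_i$.
In round $1$, take the union of the opening moves of
$\sigma_1, \ldots, \sigma_m$. This is a ranking by (a) and (R3). Extend it to
the identity using (R2), and call the result $p$. In round $n+1$, for
$i = 1, \ldots, m$ in turn, play the current $p$ as the $n$th move of player
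II in $\mathcal{G}_i$, and replace $p$ by the reply of $\sigma_i$.

These moves for player II are legal. Indeed, $p$ extends the last move of
$\sigma_i$, and all its additional labels lie at $1$ or in the sets $W_j$ with
$j \neq i$, hence in $V_i$. Also, every word of length less than $n$ was
labeled by the end of round $n$. The union $x$ of the successive values of $p$
is the outcome of all $m$ runs. So $c(x) \neq i$ for every $i$, which is
absurd.

\medskip
\emph{Step 2: If player II has a winning strategy $\tau$ in $\mathcal{G}_i$,
then $c$ is constantly $i$ on some $\Gamma_i$-orbit.}
We run one copy of $\mathcal{G}_i$ for each $\gamma \in \Gamma_i$, starting
with $p = \emptyset$. In round $n \geq 1$, for each $\gamma \in \Gamma_i$ in
turn, play $\gamma^{-1} \cdot p$ as the $n$th move of player I in copy
$\gamma$. If $\tau$ replies with $q$, replace $p$ by $\gamma \cdot q$. Thus
copy $\gamma$ adds labels to $p$ only in $\gamma V_i$.

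These moves for player I are legal. By (b), the other copies add labels to $p$
only in $\gamma W_i$, so the new labels of $\gamma^{-1} \cdot p$ lie in $W_i$.
Now suppose $\alpha \in W_i$ and $|\alpha| < n$. By (b),
$\alpha = \delta\beta$ with $\delta \in \Gamma_i$, $\beta \in V_i$, and
$|\beta| < n-1$. Then copy $\gamma\delta$ labeled the point
$\gamma\delta\beta = \gamma\alpha$ by the end of round $n-1$. So
$\gamma^{-1} \cdot p$ is defined at $\alpha$, as required.

Let $x$ be the union of the successive values of $p$. The outcome of copy
$\gamma$ is $\gamma^{-1} \cdot x$. Hence $x \in R(\Gamma)$ and
$c(\gamma^{-1} \cdot x) = i$ for all $\gamma \in \Gamma_i$.
\end{proof}

\begin{remark}
The opening moves in Step 1 are the only moves made in ignorance of one
another. They are compatible because the identity, which separates them, is
still unlabeled and can be given a label larger than all of theirs. This is
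where the argument would fail for injective labelings.
\end{remark}

\section{Corollaries}\label{cor_section}

\subsection{Colorings and matchings}

The graph $L_\Gamma$ is $|S|$-regular, and
\begin{equation}\label{greedy}
\chi_B(L_\Gamma) \leq |S| + 1.
\end{equation}
This is a case of the bound from \cite{KST}, and is easy to see directly. Each
set $\{x : x(1) = n\}$ is independent, so we can color these sets in order,
giving each point the least color not yet used on its neighbors.

To obtain the intermediate values of $k$, we raise degrees by attaching trees.

\begin{lemma}\label{padding}
Let $d \geq 1$, and let $H$ be an acyclic hyperfinite Borel graph of degree at
most $d$. Then $H$ is a subgraph of a $d$-regular acyclic hyperfinite Borel
graph $G$ such that Borel $k$-colorings of $H$ extend to $G$ when $k \geq 2$,
and Borel edge $k$-colorings of $H$ extend to $G$ when $k \geq d$.
\end{lemma}

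\begin{proof}
The vertices of $G$ are the pairs $(y,t)$, where $y$ is a vertex of $H$ and
$t$ is a finite sequence of natural numbers whose first term, if any, is less
than $d - \deg_H(y)$ and whose other terms are less than $d-1$. Identify $y$
with $(y,\emptyset)$ and keep the edges of $H$. Join each $(y,t)$ to its
children, the vertices $(y,t')$ where $t'$ extends $t$ by one term. Then $G$
is Borel, $d$-regular, and acyclic. If $H_0 \subset H_1 \subset \cdots$
witnesses the hyperfiniteness of $H$, then adding to $H_n$ the first $n$
levels of all the attached trees gives a witness for $G$.

Colorings are extended level by level. For a vertex coloring, give each child
the least color different from that of its parent. For an edge coloring, give
the edges from a vertex to its children, in order, the least colors not yet
used at that vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}.]
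For (1), let $\Gamma$ be the free product of $m = k-1$ copies of $\Z/2\Z$. The
graph on $\Gamma$ is a tree, so by Proposition~\ref{free_prop}, $L_\Gamma$ is
acyclic, $(k-1)$-regular, and hyperfinite. By Lemma~\ref{main_lemma}, every
Borel map from $R(\Gamma)$ to $\{1, \ldots, k-1\}$ is constant on some
$\Gamma_i$-orbit, and such an orbit is an edge. Together with \eqref{greedy},
this gives $\chi_B(L_\Gamma) = k$. Now apply Lemma~\ref{padding}.

For (2) and (3), let $a, b \geq 1$, and take $m = 2$, $\Gamma_1 = \Z/a\Z$, and
$\Gamma_2 = \Z/b\Z$. Define a bipartite graph $B_{a,b}$ as follows. Its left
vertices are the $\Gamma_1$-orbits in $R(\Gamma)$, its right vertices are the
$\Gamma_2$-orbits, and each $x \in R(\Gamma)$ is an edge from the left vertex
$\Gamma_1 \cdot x$ to the right vertex $\Gamma_2 \cdot x$. Representing each
of these finite orbits by its unique member with the largest value of $x(1)$
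makes $B_{a,b}$ Borel and Borel bipartite.

Since the action is free, left vertices have degree $a$ and right vertices
have degree $b$. There are no cycles or multiple edges, since going around one
would give a nonempty reduced word fixing a point of $R(\Gamma)$. The line
graph of $B_{a,b}$ is $L_\Gamma$, so by Proposition~\ref{free_prop} the edge
sets $X_n$ witness that $B_{a,b}$ is hyperfinite. Finally,
Lemma~\ref{main_lemma}, applied to the function equal to $1$ on $A$ and $2$
elsewhere, says:
\begin{enumerate}
\item[($*$)] For every Borel set $A$ of edges of $B_{a,b}$, either some left
vertex has all its edges in $A$, or some right vertex has none of its edges in
$A$.
\end{enumerate}

If $d > 1$, a Borel perfect matching of $B_{d,d}$ would violate ($*$). This
proves (3).

Given a Borel edge coloring of $B_{a,b}$ with $a+b-2$ colors, let $A$ be the
set of edges with one of the first $a-1$ colors. By ($*$), either the $a$
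edges at some left vertex use at most $a-1$ colors, or the $b$ edges at some
right vertex use at most $b-1$ colors. Both are impossible. Since
$|S| = a+b-2$, it follows from \eqref{greedy} that
$\chi'_B(B_{a,b}) = a+b-1$. For $d \leq k \leq 2d-1$, take $a = d$ and
$b = k-d+1 \leq d$, and apply Lemma~\ref{padding}. The resulting graph has
Borel edge chromatic number $k$, and it is Borel bipartite because Borel
$2$-colorings extend. This proves (2).
\end{proof}

\subsection{The local lemma}

Lemma~\ref{main_lemma} also shows that the Borel local lemma of \cite{CGMPT}
can fail on a hyperfinite graph of bounded degree, which is
\cite[Theorem 1.6]{CJMST}. The argument is the one given there, with finite
factors in place of free groups. Let
$\Gamma_1$ and $\Gamma_2$ be copies of $\Z/12\Z$. At each $x \in R(\Gamma)$,
require of a function $c \from R(\Gamma) \to \{1,2\}$ that it be neither
constantly $1$ on $\Gamma_1 \cdot x$ nor constantly $2$ on $\Gamma_2 \cdot x$.
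This constraint involves only $x$ and its $22$ neighbors in $L_\Gamma$, so it
shares variables with at most $23^2$ constraints, counting itself. A uniformly
random assignment violates it with probability $2^{-11} < 1/(e \cdot 23^2)$.
So the numerical hypothesis of the local lemma holds, yet by
Lemma~\ref{main_lemma} no Borel function satisfies all the constraints.

\end{document}
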